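\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathds{1}}

\begin{document}

\title[A short proof of the CLR-type bound for the Pauli operator]{A short proof of the Cwikel-Lieb-Rozenblum type bound for the Pauli operator in dimension two}
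\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Kova\v{r}\'{\i}k bounded the number of negative eigenvalues of a two-dimensional Pauli operator by an integer determined by the flux plus a norm of the electric potential. We give a short, self-contained proof of their theorem, which handles both spin components and all fluxes at once. It also replaces the angular $L^p$ norm by an $L\log L$ expression, and extends the companion bound for magnetic Schr\"odinger operators to non-trivial fields of zero flux.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Motivation}
For $d\geq 3$ the Cwikel-Lieb-Rozenblum (CLR) inequality controls the number $N(-\Delta-V)$ of negative eigenvalues of $-\Delta-V$ in $L^2(\R^d)$ by $\int V_+^{d/2}\,dx$, see \cite{flw}. In the plane there are two obstructions to such a bound. Arbitrarily weak potentials can bind \cite{sim}, and $N(-\Delta-\lambda V)$ can grow faster than $\lambda$ even if $V$ is integrable \cite{bl}. A substitute must therefore contain an additive constant and a norm stronger than that of $L^1$.

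Baur and Kova\v{r}\'{\i}k \cite{bk} found such a substitute for the Pauli operator
\begin{equation*}
\PP=H_+\oplus H_-,\qquad H_\pm=(i\nabla+A)^2\pm B,\qquad B=\partial_1A_2-\partial_2A_1,
\end{equation*}
in $L^2(\R^2;\C^2)$. Both the constant and the norm then depend on the flux
\begin{equation*}
\alpha=\frac1{2\pi}\int_{\R^2}B(x)\,dx .
\end{equation*}
The purpose of this note is to prove their theorem by elementary means, without using any previously known eigenvalue bound.

\subsection{Assumptions and main results}
Our hypothesis on the real-valued field $B$ is that of \cite{bk}: for some $q>2$ and $\eps>0$,
\begin{equation}\label{ass-B}
B\in L^q_{\rm loc}(\R^2),\qquad B(x)=\mathcal O(|x|^{-2-\eps})\quad\text{as }|x|\to\infty .
\end{equation}
Let $\B_1$ be the unit disc and $[\,\cdot\,]$ the integer part. Put
\begin{equation*}
m(\alpha)=\max\{1+[\,|\alpha|\,],\,2\},\qquad
\Omega=\begin{cases}\B_1&\text{if }\alpha\notin\Z,\\ \R^2&\text{if }\alpha\in\Z,\end{cases}
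\end{equation*}
and let $L^1(\R_+,L^p(\Sph))$ be the space defined in polar coordinates by the norm
\begin{equation*}
\|V\|_{1,p}=\int_0^\infty\Big(\int_0^{2\pi}|V(r,\theta)|^p\,d\theta\Big)^{1/p}\,r\,dr .
\end{equation*}
With this notation the two parts of \cite[Thm.~1.1]{bk} read as follows.

\begin{theorem}[\bf Baur-Kova\v{r}\'{\i}k]\label{thm-main}
Assume \eqref{ass-B} and let $1<p<\infty$. There are constants $C_1=C_1(B,p)$ and $C_2=C_2(B)$ such that
\begin{equation*}
N(\PP-V)\ \leq\ m(\alpha)+C_1\,\|V_+\|_{1,p}+C_2\,\|V_+\log|x|\|_{L^1(\Omega)}
\end{equation*}
for every real $V\in L^1(\R_+,L^p(\Sph))$ with $V\log|\cdot|\in L^1(\Omega)$.
\end{theorem}

Our argument leads directly to a stronger estimate. Let $\overline{V_+}(x)$ be the mean of $V_+$ over the circle of radius $|x|$ about the origin, and set
\begin{equation*}
G[V]=\int_{\R^2}V_+\Big(1+\id_\Omega\,\big|\log|x|\big|+\log\big(1+V_+/\overline{V_+}\,\big)\Big)\,dx .
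\end{equation*}
The integrand is taken to be zero where $\overline{V_+}=0$. Note that $G[\lambda V]=\lambda G[V]$ for $\lambda>0$. Finally, let
\begin{equation*}
\nu(\alpha)=\#\{k\in\Z:\ 0\leq k\leq\alpha\},
\end{equation*}
so that $\nu(\alpha)=0$ for $\alpha<0$.

\begin{theorem}[\bf Angular $L\log L$ bound]\label{thm-log}
Assume \eqref{ass-B}. There is a constant $C=C(B)$ such that
\begin{equation*}
N(\PP-V)\ \leq\ \nu(\alpha)+\nu(-\alpha)+C\,G[V]
\end{equation*}
for every real measurable $V$ with $G[V]<\infty$.
\end{theorem}

Both theorems follow from Proposition \ref{prop-H-}, as shown in Section \ref{sec-pauli}. In Section \ref{sec-schr} we combine the same proof with a known magnetic Hardy inequality to obtain

\begin{corollary}[\bf Magnetic Schr\"odinger operators]\label{cor-schr}
Assume \eqref{ass-B} and $B\not\equiv0$. There is a constant $C=C(B)$ such that
\begin{equation*}
N\big((i\nabla+A)^2-V\big)\ \leq\ C\,G[V]
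\end{equation*}
for every real measurable $V$ with $G[V]<\infty$.
\end{corollary}

\subsection{Discussion}

\begin{remark}[\bf The additive constant]\label{rem-const}
The sum $\nu(\alpha)+\nu(-\alpha)$ is $2$ if $\alpha=0$ and $1+[\,|\alpha|\,]$ otherwise. It thus equals $m(\alpha)$, except for $0<|\alpha|<1$, where it is smaller by one. This smaller value is implicit in the proof given in \cite{bk}, and agrees with the number of weakly coupled eigenvalues in \cite{ba}.
\end{remark}

\begin{remark}[\bf Radial potentials]
If $V$ is radial, the last logarithm in $G[V]$ is $\log2$, and Theorem \ref{thm-log} gives \cite[Cor.~1.2]{bk}. The examples in \cite[Sec.~1.3]{bk} show that for general $V$ neither logarithm can be omitted.
\end{remark}

\begin{remark}[\bf Zero flux]
By inequality \eqref{G-bound} below, Corollary \ref{cor-schr} implies the estimates of \cite[Cor.~1.3]{bk}, up to the values of the constants. It also covers $\alpha=0$, a case posed as an open question in \cite[Rem.~1.8]{bk}.
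\end{remark}

\subsection{Related results}
The only earlier proof of Theorem \ref{thm-main} that we know of is the original one. It treats $H_-$ and $H_+$ separately. All but finitely many angular momenta are reduced, through weighted Hardy inequalities, to the bound of Laptev and Netrusov \cite{ln} on $N(-\Delta+b|x|^{-2}-V)$. The remaining ones are handled by the Birman-Schwinger principle, with resolvent kernels computed in terms of Bessel functions. None of these tools is needed here.

We do keep the starting point of \cite{bk}: the Aharonov-Casher factorization \cite{ac}, followed by comparison with a radial weight and a Fourier expansion, as in \cite{w99,fk}. The vanishing conditions on the unit circle in Lemma \ref{lem-coercive} also come from \cite{bk}. Our radial weight is that of a flux carried by the unit circle. It appears as an example in \cite{fk} and is used for individual angular momenta in \cite{bk}.

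The counting argument combines two known ideas. Intervals whose length is inversely proportional to the mass of the potential were used by Weidl \cite{w96} for the critical Lieb-Thirring inequality on the line. Splitting orthonormal functions at a variable frequency is the method of Rumin \cite{ru}, which Frank \cite{fr} applied to the CLR inequality; see also \cite{nt} for recent work on orthonormal families in the plane.

Without magnetic field, $L\log L$ bounds go back to Solomyak \cite{sol}, and a version with an angular $L\log L$ norm is due to Shargorodsky \cite[Thm.~7.1]{shar}. Other bounds for magnetic Schr\"odinger operators can be found in \cite{kov,kr}.

\subsection{Notation}\label{ssec-notation}
We write $s_\pm=\max\{\pm s,0\}$, and $d\sigma=d\theta/2\pi$ for the normalized measure on the circle $\Sph$. Double integrals are taken over $\R\times\Sph$ with respect to $d\sigma\,dt$.

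If $H$ has quadratic form $Q$ with domain $H^1$, then $N(H-V)$ denotes the supremum of the dimensions of those subspaces of $H^1\cap L^2(|V|\,dx)$ on which
\begin{equation}\label{negative}
Q[u]<\int_{\R^2}V|u|^2\,dx\qquad\text{for all }u\neq0 .
\end{equation}
By the variational principle this counts the negative eigenvalues whenever $H-V$ is defined as a form sum. That is the case under the hypotheses of Theorem \ref{thm-main}, see Remark \ref{rem-form}.

\subsection{Strategy of the proof}
In the variable $t=\log|x|$ the form of $H_-$ is comparable to $\sum_k\int|w_k'-a_kw_k|^2\,dt$, where $a_k=k$ for $t<0$ and $a_k=k-\alpha$ for $t>0$. When the square is expanded, the cross term reduces to a point interaction at $t=0$. It can be absorbed at the price of $\nu(\alpha)$ linear conditions (Lemma \ref{lem-coercive}).

What remains is a Dirichlet-type energy on a cylinder. We estimate the dimension of a subspace on which the potential dominates this energy by applying Bessel's inequality to an orthonormal basis (Proposition \ref{prop-count}). The weight $|\log|x||=|t|$ arises exactly where some $a_k$ vanishes, which explains the two choices of $\Omega$. Since $\alpha$ may have either sign, $H_+$ is covered by complex conjugation.

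\section{\bf Preliminaries}\label{sec-prelim}

Define
\begin{equation*}
h(x)=\frac1{2\pi}\int_{\R^2}B(y)\log|x-y|\,dy,\qquad g(x)=h(x)-\alpha\,(\log|x|)_+ .
\end{equation*}
Then $\Delta h=B$. Since $B\in L^1\cap L^q$ and $|x|^{-1}\in L^\infty+L^{q'}$, the gradient of $h$ is bounded and continuous. Moreover, $g$ is bounded. Indeed, for large $|x|$ we have $2\pi g(x)=\int B(y)\log(|x-y|/|x|)\,dy$. Where $|x-y|\geq|x|/2$, the integrand is dominated by the integrable function $|B(y)|\log(2+|y|)$. The remaining disc contributes $\mathcal O(|x|^{-\eps})$ by \eqref{ass-B}. Hence
\begin{equation*}
M:=e^{2(\sup g-\inf g)}<\infty .
\end{equation*}

By gauge invariance we may take $A=(-\partial_2h,\partial_1h)$. Expanding the square and integrating by parts gives the usual factorization of the forms of $H_\pm$ on $H^1(\R^2)$:
\begin{equation}\label{factor}
Q_\pm[u]=\int_{\R^2}\big(|(i\nabla+A)u|^2\pm B|u|^2\big)\,dx=\int_{\R^2}e^{\pm2h}\,\big|(\partial_1\mp i\partial_2)(e^{\mp h}u)\big|^2\,dx .
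\end{equation}

When proving upper bounds on $N$ we may assume that $V\geq0$ and consider only finite-dimensional subspaces of $C_0^\infty(\R^2)$. To see this, let \eqref{negative} hold on a finite-dimensional space. By monotone convergence and compactness of the unit sphere, it still holds with $\min\{V_+,R\}$ in place of $V$ for large $R$. Both sides are then continuous on $H^1$, so a basis can be perturbed into $C_0^\infty(\R^2)$. On the perturbed space \eqref{negative} holds for $V_+$.

We now pass to the cylinder by writing $x=e^t(\cos\theta,\sin\theta)$, so that $dx=2\pi e^{2t}\,d\sigma\,dt$ and $\partial_1+i\partial_2=e^{i\theta-t}(\partial_t+i\partial_\theta)$. To $u\in C_0^\infty(\R^2)$ we associate
\begin{equation*}
w(t,\theta)=e^{g(x)}u(x),\qquad w_k(t)=\int_\Sph w(t,\theta)\,e^{-ik\theta}\,d\sigma,\quad k\in\Z,
\end{equation*}
and we denote the space of all such $w$ by $\D$. Every $w\in\D$ is continuous, is $C^1$ on each closed half-cylinder $\pm t\geq0$, and vanishes for large $t$. As $t\to-\infty$, its first derivatives are $\mathcal O(e^t)$, and in particular $kw_k(t)\to0$.

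Since $e^hu=e^{\alpha t_+}w$, equation \eqref{factor} becomes
\begin{equation}\label{cylinder}
Q_-[u]=2\pi\iint e^{-2g}\,\big|(\partial_t+i\partial_\theta+\alpha\id_{\{t>0\}})w\big|^2,
\end{equation}
while $\int V|u|^2\,dx=2\pi\iint e^{-2g}e^{2t}V|w|^2$. Put
\begin{equation*}
a_k(t)=k-\alpha\id_{\{t>0\}},\qquad \Q[w]=\sum_{k\in\Z}\int_\R|w_k'-a_kw_k|^2\,dt .
\end{equation*}
Parseval's identity then shows that, for $V\geq 0$,
\begin{equation}\label{transfer}
Q_-[u]\leq\int_{\R^2}V|u|^2\,dx\quad\Longrightarrow\quad\Q[w]\leq M\iint e^{2t}\,V|w|^2 .
\end{equation}

Finally, let
\begin{equation*}
\delta=\min\{|k-\alpha|:\ k\in\Z,\ k\neq\alpha\}\in(0,1],\qquad
Z=\begin{cases}(-\infty,0]&\text{if }\alpha\notin\Z,\\ \R&\text{if }\alpha\in\Z .\end{cases}
\end{equation*}
For fixed $t$ the numbers $a_k(t)$ form a translate of $\Z$, and have the following two properties.
\begin{itemize}
\item[(a)] At most one of them is zero, and none is zero if $t\notin Z$.
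\item[(b)] Counting outward from $0$, the $j$-th positive one and the $j$-th negative one have modulus at least $j\delta$.
\end{itemize}

\section{\bf Upper bound on $N(H_--V)$}\label{sec-minus}

In this section $\alpha$ is any real number. We first compare $\Q$ with the positive definite form
\begin{equation*}
\E[w]=\sum_{k\in\Z}\big(|w_k(0)|^2+E_k[w;\R]\big),\qquad E_k[w;I]=\int_I\big(|w_k'|^2+a_k^2|w_k|^2\big)\,dt .
\end{equation*}

\begin{lemma}\label{lem-coercive}
Every $w\in\D$ satisfies
\begin{equation}\label{identity}
\E[w]=\Q[w]+(1+\alpha)\sum_{k\in\Z}|w_k(0)|^2 .
\end{equation}
If $w_k(0)=0$ for all integers $k$ with $0\leq k\leq\alpha$, then
\begin{equation*}
\E[w]\leq c_\alpha\,\Q[w],\qquad c_\alpha=1+\frac{1+|\alpha|}{2\delta}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Integrating over the two half-lines separately, we find
$$\int_\R a_k\,(|w_k|^2)'\,dt=k|w_k(0)|^2-(k-\alpha)|w_k(0)|^2=\alpha|w_k(0)|^2 .$$
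Therefore
\begin{equation*}
\int_\R|w_k'-a_kw_k|^2\,dt=E_k[w;\R]-\alpha|w_k(0)|^2,
\end{equation*}
which gives \eqref{identity}. In the same way,
$$E_k[w;\R]\geq\int_\R|a_k|\,\big|(|w_k|^2)'\big|\,dt\geq\big(|k|+|k-\alpha|\big)|w_k(0)|^2 .$$
Now $|k|+|k-\alpha|-\alpha=2k_-+2(k-\alpha)_+$, and this is at least $2\delta$ unless $0\leq k\leq\alpha$. Under the vanishing conditions we thus have $\Q[w]\geq2\delta\sum_k|w_k(0)|^2$. Insert this into \eqref{identity}.
\end{proof}

Next comes the counting argument.

\begin{proposition}\label{prop-count}
Let $0\leq W\in L^1(\R\times\Sph)$ and $\overline W(t)=\int_\Sph W(t,\theta)\,d\sigma$. If $L\subset\D$ is a finite-dimensional subspace on which $\E[w]\leq\iint W|w|^2$, then
\begin{equation*}
\dim L\ \leq\ \frac{64}\delta\iint W\Big(1+|t|\,\id_Z(t)+\log\big(1+W/\overline W\,\big)\Big).
\end{equation*}
\end{proposition}

\begin{proof}
{\em Step 1: a partition of the line.} Let $\eta>0$ and $f(t)=\overline W(t)+\eta e^{-|t|}$. Starting at $0$ and moving in both directions, mark off consecutive open intervals $I$ such that
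\begin{equation}\label{partition}
\kappa_I:=\frac1{|I|}=16\int_If\,dt .
\end{equation}
Each step is possible, because $|I|\int_If$ increases continuously from $0$ to $\infty$ as the free endpoint moves away. The lengths are at least $(16\int_\R f)^{-1}$, so the closures of these intervals cover $\R$. Every $a_k$ is constant on every $I$.

For each $I$, and each $k$ with $0<|a_k|\leq\kappa_I$ on $I$, we require $w_k$ to vanish at the midpoint of $I$. By (b), an interval $I$ carries at most $2\kappa_I/\delta$ such conditions. If $L_0\subset L$ is the subspace they define and $n=\dim L_0$, then by \eqref{partition}
\begin{equation}\label{codim}
\dim L\leq n+\frac{32}\delta\int_\R f\,dt .
\end{equation}
For $w\in L_0$ and $t\in I$ we claim that
\begin{align}
|w_k(t)|^2&\leq(1+|t|)\big(|w_k(0)|^2+E_k[w;\R]\big)&&\text{if }a_k(t)=0,\label{point-0}\\
|w_k(t)|^2&\leq\frac4{|a_k(t)|+\kappa_I}\,E_k[w;I]&&\text{if }a_k(t)\neq0.\label{point-1}
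\end{align}
The first bound is the Schwarz inequality applied to $w_k(t)=w_k(0)+\int_0^tw_k'$. If $0<|a_k|\leq\kappa_I$, then $w_k$ has a zero in $I$, so $|w_k(t)|^2\leq\kappa_I^{-1}\int_I|w_k'|^2$. If $|a_k|>\kappa_I$, then comparing $|w_k|^2$ with its mean over $I$ gives
$$|w_k(t)|^2\leq\kappa_I\int_I|w_k|^2+2\int_I|w_k||w_k'|\leq\frac2{|a_k|}\,E_k[w;I].$$
In both cases \eqref{point-1} follows.

{\em Step 2: the density of an orthonormal basis.} Let $w^1,\dots,w^n$ be an $\E$-orthonormal basis of $L_0$, and set
$$\rho=\sum_{j=1}^n|w^j|^2,\qquad n_I=\sum_{j=1}^n\sum_{k\in\Z}E_k[w^j;I].$$
By the definition of $\E$ and the hypothesis on $L$,
\begin{equation}\label{trace}
\sum_In_I\ \leq\ n\ \leq\ \iint W\rho .
\end{equation}
Fix $t\in I$ and $s\geq1$. Split $w(t,\cdot)=w_{\rm low}+w_{\rm high}$, where $w_{\rm low}$ consists of the Fourier modes with $|a_k(t)|+\kappa_I\leq s\kappa_I$. By (a) and (b), the constants in \eqref{point-0} and \eqref{point-1}, summed over these modes, add up to at most
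\begin{equation*}
\ell(t)+\sum_{1\leq j\leq(s-1)\kappa_I/\delta}\frac8{j\delta+\kappa_I}\ \leq\ \ell(t)+\frac8\delta\log s,\qquad\text{where }\ \ell(t)=(1+|t|)\,\id_Z(t).
\end{equation*}
By the Schwarz inequality in $k$, the same number bounds the squared norm of the linear functional $w\mapsto w_{\rm low}(\theta)$ on $(L_0,\E)$, for every $\theta$. Bessel's inequality therefore gives the first of the estimates
\begin{equation*}
\sum_{j=1}^n|w^j_{\rm low}(\theta)|^2\leq\ell(t)+\frac8\delta\log s,\qquad\quad
\sum_{j=1}^n\int_\Sph|w^j_{\rm high}|^2\,d\sigma\leq\frac{4n_I}{s\kappa_I}\,.
\end{equation*}
The second follows from Parseval's identity and \eqref{point-1}. As $|w|^2\leq2|w_{\rm low}|^2+2|w_{\rm high}|^2$, we obtain, for every measurable $F\subset\Sph$ and every $s\geq1$,
\begin{equation}\label{level}
\int_F\rho(t,\theta)\,d\sigma\ \leq\ \sigma(F)\Big(2\ell(t)+\frac{16}\delta\log s\Big)+\frac{8n_I}{s\kappa_I}\,.
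\end{equation}

{\em Step 3: integration over the level sets of $W$.} For $\lambda>0$ apply \eqref{level} with
$$F=\{\theta:\ W(t,\theta)>\lambda\},\qquad s=\big(1+\lambda/f(t)\big)^2,$$
and integrate over $\lambda$. We have $\int_0^\infty s^{-1}d\lambda=f(t)$, and $\log s\leq2\log(1+W/\overline W)$ on $F$. Hence, for almost every $t\in I$,
\begin{equation*}
\int_\Sph W\rho\,d\sigma\ \leq\ \int_\Sph W\Big(2\ell(t)+\frac{32}\delta\log\big(1+W/\overline W\,\big)\Big)d\sigma+\frac{8n_I}{\kappa_I}\,f(t).
\end{equation*}
By \eqref{partition} the integral of the last term over $I$ is $n_I/2$. Summing over $I$ and using both inequalities in \eqref{trace}, we get
\begin{equation*}
n\ \leq\ \iint W\Big(2\ell+\frac{32}\delta\log\big(1+W/\overline W\,\big)\Big)+\frac n2\,.
\end{equation*}
Solve for $n$, insert the result into \eqref{codim} and let $\eta\to0$. This gives
\begin{equation*}
\dim L\ \leq\ \iint W\Big(4\ell+\frac{32}\delta+\frac{64}\delta\log\big(1+W/\overline W\,\big)\Big),
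\end{equation*}
which implies the claim because $\delta\leq1$.
\end{proof}

Together, the lemma and the proposition yield

\begin{proposition}\label{prop-H-}
Assume \eqref{ass-B} and $G[V]<\infty$. Then
\begin{equation*}
N(H_--V)\ \leq\ \nu(\alpha)+\frac{32\,c_\alpha M}{\pi\delta}\,G[V].
\end{equation*}
\end{proposition}

\begin{proof}
As explained in Section \ref{sec-prelim}, we may take $V\geq0$ and a finite-dimensional subspace of $C_0^\infty(\R^2)$ on which $Q_-$ satisfies \eqref{negative}. Map it into $\D$ by the injection $u\mapsto w$, and impose the $\nu(\alpha)$ conditions of Lemma \ref{lem-coercive}. By that lemma and \eqref{transfer}, the resulting space $L$ satisfies the hypothesis of Proposition \ref{prop-count} with $W=c_\alpha Me^{2t}V$. Since $e^{2t}\,d\sigma\,dt=dx/2\pi$ and $W/\overline W=V/\overline V$, the integral in that proposition equals $c_\alpha M\,G[V]/2\pi$.
\end{proof}

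\section{\bf Upper bound on $N(\PP-V)$}\label{sec-pauli}

\begin{proof}[\bf Proof of Theorem \ref{thm-log}]
Complex conjugation turns $H_+$ into the operator $H_-$ of the field $-B$. This change of field replaces $\alpha$ by $-\alpha$ and does not affect $\Omega$, $\delta$, $c_\alpha$ or $M$. As $N(\PP-V)=N(H_+-V)+N(H_--V)$, it suffices to apply Proposition \ref{prop-H-} to $B$ and to $-B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Let $p'=p/(p-1)$, and let $v\geq0$ be a function on $\Sph$ with $\int v\,d\sigma=1$. Jensen's inequality for the measure $v\,d\sigma$ gives
\begin{align*}
\int_\Sph v\log(1+v)\,d\sigma&\leq\frac1{p-1}\log\int_\Sph v\,(1+v)^{p-1}\,d\sigma\\
&\leq p'\log\|1+v\|_{L^p(d\sigma)}\ \leq\ p'\,\|v\|_{L^p(d\sigma)} .
\end{align*}
Also $1\leq\|v\|_{L^p(d\sigma)}$. Taking $v=V_+/\overline{V_+}$ on each circle, multiplying by $\overline{V_+}$ and integrating against $2\pi r\,dr$, we obtain
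\begin{equation}\label{G-bound}
G[V]\ \leq\ (1+p')\,(2\pi)^{1/p'}\,\|V_+\|_{1,p}+\|V_+\log|x|\|_{L^1(\Omega)} .
\end{equation}
Since $\nu(\alpha)+\nu(-\alpha)\leq m(\alpha)$, the claim follows from Theorem \ref{thm-log}. The resulting constant $C_2=64\,c_\alpha M/(\pi\delta)$ does not depend on $p$.
\end{proof}

\begin{remark}[\bf The form sum]\label{rem-form}
Apply Proposition \ref{prop-H-} and \eqref{G-bound} to a fixed auxiliary field of flux $-1/2$. There is then no additive constant, so the counting function vanishes for potentials of small norm. By homogeneity, every $U\geq0$ satisfies
$$\int_{\R^2}U|u|^2\,dx\leq C_p\,\big(\|U\|_{1,p}+\|U\log|x|\|_{L^1(\B_1)}\big)\,\|u\|_{H^1}^2$$
for $u\in C_0^\infty(\R^2)$, and by Fatou's lemma for $u\in H^1(\R^2)$. If $V$ is as in Theorem \ref{thm-main} and $U=(|V|-R)_+$, the bracket tends to zero as $R\to\infty$. Thus $V$ is infinitesimally form bounded, and the form of $\PP-V$ is closed and bounded below on $H^1(\R^2;\C^2)$.
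\end{remark}

\section{\bf Magnetic Schr\"odinger operators}\label{sec-schr}

Let $Q_0[u]=\int_{\R^2}|(i\nabla+A)u|^2\,dx$. In this section only, we use Weidl's local Hardy inequality, see \cite{w99} and the formulation in \cite[Thm.~2.2]{kr}: if $A\in L^q_{\rm loc}(\R^2;\R^2)$ for some $q>2$ and $B\not\equiv0$, then
\begin{equation}\label{hardy}
\int_{\B_1}|u|^2\,dx\leq C(B)\,Q_0[u]\qquad\text{for all }u\in C_0^\infty(\R^2).
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{cor-schr}]
We may again assume $V\geq0$ and $u\in C_0^\infty(\R^2)$. Below, $C$ stands for constants depending only on $B$. Since $A$ is bounded, \eqref{hardy} gives $\|u\|^2_{H^1(\B_1)}\leq CQ_0[u]$. By the trace theorem and the boundedness of $g$,
$$\sum_{k\in\Z}|w_k(0)|^2=\int_\Sph|w(0,\theta)|^2\,d\sigma\leq CQ_0[u].$$
Moreover $Q_-\leq Q_-+Q_+=2Q_0$ by \eqref{factor}, so $\Q[w]\leq CQ_0[u]$ by \eqref{cylinder}. Identity \eqref{identity} now yields $\E[w]\leq CQ_0[u]$, with no vanishing conditions on $w$. Hence Proposition \ref{prop-count}, with $W=Ce^{2t}V$, applies to the image in $\D$ of any finite-dimensional subspace on which $Q_0$ satisfies \eqref{negative}. It bounds the dimension of this subspace by $C\,G[V]$.
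\end{proof}

\end{document}
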